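\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\oc}{\omega_{can}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Lutt}{\operatorname{Lutt}}
\newcommand{\step}[2]{\vskip .08in {\sc Step #1}: {\em #2}}

\begin{document}
\title{Symplectic foliated fillings and the holonomy of torus leaves}
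\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study symplectic foliated fillings of the sphere cotangent bundle of a foliated closed three-manifold in which every leaf closure contains a torus leaf, and which is not a fibration. If the torus leaves have injective holonomy, the minimal fillings, weak or strong, are classified up to symplectomorphism by one real number, and all of them are deformation equivalent to the disk cotangent bundle. This extends a theorem of Presas and Venugopalan on strong fillings for the Reeb foliation. With no assumption on holonomy, a minimal filling is standard exactly when its restrictions to the torus leaves are standard. Uniqueness fails in general: there is a foliation of $\bS^3$ with two compact leaves that has infinitely many minimal strong fillings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\F$ be a foliation by surfaces of a closed three-manifold $X$. The cotangent bundles of the leaves fit together into a symplectic foliation $T^*\F$. The unit covectors form a contact foliation $\bS(T^*\F)$, which is filled by the disk bundle $\bD(T^*\F)$. Presas and Venugopalan \cite[Theorem 1.1]{PV} proved that for the Reeb foliation of $\bS^3$ there is no other minimal strong filling, up to symplectic deformation equivalence.

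We show that this uniqueness is governed by the holonomy of the torus leaves. If every leaf closure contains a torus leaf, then a minimal filling that is standard over the tori is standard everywhere, whatever the topology and dynamics of the other leaves. Over a torus leaf, a filling can be twisted only along a loop with trivial holonomy. The Reeb foliation has no such loop other than the trivial one. A turbulization creates one, and the twisting then does occur.

\subsection{Motivating the problem}
The uniqueness of minimal fillings of $\bS^3$ and of connected sums of copies of $\bS^1\times\bS^2$ goes back to Gromov \cite{Gr}, Eliashberg \cite{El} and McDuff \cite{McD90}. The case of $\bT^3=\bS(T^*\bT^2)$ is due to Wendl \cite{We}. For a surface of higher genus there are infinitely many minimal fillings, obtained by capping one end of an example of McDuff \cite{McD91}. Products with a circle then show that any foliated uniqueness theorem needs a hypothesis on the leaves.

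Holomorphic curves in symplectic foliations have been studied by Alboresi \cite{Alb} and by Gironella, Niederkr\"uger and Toussaint \cite{GNT}. To our knowledge, however, the theorem of \cite{PV} is the only uniqueness result for fillings of $\bS(T^*\F)$ when $\F$ is not a fibration. It leaves three questions. Must the symplectic foliation be {\em strong}, meaning that the leafwise symplectic form is the restriction of a closed two-form, or may it be {\em weak}, with no such requirement? What is the classification up to symplectomorphism? Does uniqueness hold for every foliation of $\bS^3$? We answer all three.

\subsection{Statement of results}
Throughout, $X$ is closed, connected and oriented, and $\F$ is smooth and co-oriented. As in \cite{PV}, fillings are compared relative to their cylindrical ends. A symplectic foliation is {\em minimal} if no leaf contains an exceptional sphere, that is, an embedded symplectic sphere of square $-1$.

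We call $\F$ {\em toral} if the closure of every leaf contains a torus leaf and some leaf is non-compact. A toral foliation may have locally dense leaves and infinitely many compact leaves. A foliation of $\bS^3$ has a compact leaf by Novikov's theorem, and all its compact leaves are tori. It is therefore toral if and only if it has no exceptional minimal set.

For a smooth leafwise constant function $\kappa$ on $X$, put
\[\om_\kappa:=\oc+\kappa\tau,\]
where $\tau$ is a sufficiently spread out Thom form of $T^*\F\to X$; see Lemma \ref{lem:kappa}. With this form, a large disk bundle is a minimal filling.

\begin{theorem}\label{thm:main}
Let $\F$ be a toral foliation such that the holonomy homomorphism of every torus leaf is injective. Then every minimal weak filling of $\bS(T^*\F)$ is symplectomorphic, relative to ends, to $(T^*\F,\om_\kappa)$ for exactly one $\kappa\in\R$.

In particular, its symplectic form has a closed extension, and it is deformation equivalent to $\bD(T^*\F)$. For a strong filling, the deformation can be taken through strong symplectic forms.
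\end{theorem}

The theorem applies to the Reeb foliation. More generally it applies to the foliation built from any open book by spinning the pages around Reeb components placed along the binding. There the holonomy of a torus leaf has kernel generated by the meridian on one side, and by a longitude on the other.

Theorem \ref{thm:main} follows from a criterion that makes no assumption on holonomy. A minimal filling restricts over a torus leaf $T$ to a filling of $\bT^3$. Wendl's classification assigns to it a {\em Luttinger vector} $k(T)\in\pi_1(T)$, which vanishes exactly when the cotangent circle is contractible in that filling.

\begin{theorem}\label{thm:crit}
Let $\F$ be toral and let $W$ be a minimal weak filling of $\bS(T^*\F)$. The following are equivalent.
\begin{enumerate}
\item $k(T)=0$ for every torus leaf $T$.
\item $W$ is deformation equivalent to $\bD(T^*\F)$.
\item $W$ is symplectomorphic, relative to ends, to $(T^*\F,\om_\kappa)$ for a smooth leafwise constant function $\kappa$.
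\end{enumerate}
The function $\kappa$ is determined by $W$.
\end{theorem}

Both theorems are proved in Section \ref{sec:toral}. The next result, proved in Section \ref{subsec:twist}, shows that the hypothesis on holonomy is needed. A leaf is {\em attracting} if the holonomy along some loop in it is a contraction on both sides.

\begin{theorem}\label{thm:many}
If a foliation $\F$ has an attracting torus leaf whose holonomy homomorphism is not injective, then $\bS(T^*\F)$ has infinitely many minimal strong fillings, no two of which are diffeomorphic relative to ends.
\end{theorem}

Turbulization along a closed transversal produces such a leaf. We may turbulize an open book foliation along the core of a Reeb component, so we obtain the following.

\begin{corollary}
Let $\F$ be toral, with all torus leaves attracting. The minimal filling of $\bS(T^*\F)$ is unique up to deformation equivalence if and only if every torus leaf has injective holonomy. Both cases occur on every closed oriented three-manifold, and in particular on $\bS^3$.
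\end{corollary}

We do not know whether Theorem \ref{thm:crit} holds for foliations of $\bS^3$ with an exceptional minimal set, and we do not classify the fillings with non-zero Luttinger vectors.

Three ideas are taken from \cite{PV}: the compactness of the leaf over a torus, the restriction that holonomy places on the Luttinger vector, and the invariant $\kappa$ of a filling of $\bT^3$ (Theorem 1.2, Proposition 4.4 and Remark 5.2 there). The fillings of Theorem \ref{thm:many} are relatives of the Lefschetz fibrations of \cite[Theorem 1.3]{PV}, which live over a foliated manifold with boundary. The main new step is Theorem \ref{thm:ext}, which extends a trivialization from a neighborhood of the tori to all of $X$. Its proof takes limits of holomorphic spheres only inside a single leaf, where their area is constant. This is why the filling need not be strong.

\section{Background}
In this section we fix notation and collect foliated versions of some standard tools. Forms, metrics and almost complex structures are leafwise objects that are smooth on the total space, and $d$ is the leafwise differential. Ordinary forms are called {\em ambient}. Maps take leaves to leaves, and boundaries are transverse to the foliation. Moser's method produces vector fields tangent to the leaves, so it applies unchanged. In particular, symplectic foliations can be glued along compact boundary hypersurfaces on which the forms agree.

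\subsection{Fillings}
Write $\pi:E=T^*\F\to X$ and $E_U=\pi^{-1}(U)$. Let $\lambda$ be the Liouville form, let $\oc=d\lambda$, and let $m_t$ be fiberwise multiplication by $t$.

A {\em filling} of $\bS(T^*\F)$ is a compact connected symplectic foliation $(W^5,\om)$ with boundary $\bS(T^*\F)$, such that the contact structure is induced by an outward Liouville field defined near the boundary. Attaching the symplectization gives the extended filling $W^\infty$. It comes with a symplectomorphism $i$ from the complement of a compact subset of $E$ to the complement of a compact subset of $W^\infty$. A diffeomorphism $E\to W^\infty$ is {\em relative to ends} if it equals $i$ outside a compact set, and similarly for maps between two extended fillings. The filling is {\em deformation equivalent} to $\bD(T^*\F)$ if the pullback of $\om$ by such a diffeomorphism is joined to $\oc$ by a path of symplectic forms that is constant outside a compact set.

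\subsection{Thom forms}
A {\em Thom form} over an open set $U\subset X$ is a closed two-form $\tau$ on $E_U$ whose support is proper over $U$ and whose fiber integral $\pi_*\tau$ equals $1$.

\begin{lemma}\label{lem:thom}{\rm(Leafwise Thom isomorphism)}
Let $\tau$ be a Thom form over $U$, and let $\eta$ be a properly supported closed two-form on $E_U$. Then $\kappa=\pi_*\eta$ is leafwise constant, and $\eta=\kappa\tau+d\gamma$ with $\gamma$ properly supported. The form $\gamma$ depends linearly and smoothly on $\eta$, and vanishes over every open set over which $\eta$ vanishes.
\end{lemma}
\begin{proof}
Fiber integration commutes with $d$. On $E_U\oplus E_U$, the rotation $(p,p')\mapsto(p',-p)$ pulls back $\pr_1^*\eta\wedge\pr_2^*m_{-1}^*\tau$ to $\pr_2^*\eta\wedge\pr_1^*\tau$. Join this rotation to the identity through rotations, apply Cartan's homotopy formula, and integrate along the fibers of $\pr_1$.
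\end{proof}

Given a smooth leafwise constant $\kappa:X\to\R$, call a Thom form $\tau$ over $X$ {\em admissible} if $\oc+t\kappa\tau$ is symplectic for all $t\in[0,1]$.

\begin{lemma}\label{lem:kappa}
Admissible Thom forms exist, and can be chosen with a closed ambient extension. Up to compactly supported symplectomorphism, $\om_\kappa=\oc+\kappa\tau$ is independent of the admissible form $\tau$.
\end{lemma}
\begin{proof}
We have $\oc+t\kappa\, m_s^*\tau=s^{-1}m_s^*(\oc+st\kappa\tau)$. So for any Thom form $\tau$, the form $m_s^*\tau$ is admissible for small $s>0$, and it is admissible for all $s\in(0,1]$ if $\tau$ is. Given two admissible forms, apply this to the segment between them. It follows that they are joined by a path of admissible forms. Now use Lemma \ref{lem:thom} and Moser's method.
\end{proof}

\subsection{Liouville structures}
A {\em Liouville structure} on a compact foliated manifold $D$ is a one-form $\theta$ such that $d\theta$ is symplectic and the Liouville field points outward along $\partial D$. Its completion is obtained by attaching $([0,\infty)\times\partial D,\,e^r\theta|_{\partial D})$.

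\begin{lemma}\label{lem:liou}
A path $\theta_t$, $t\in[0,1]$, of Liouville structures on $D$ induces a symplectomorphism between the completions for $t=0$ and $t=1$. If the path $\alpha_t=\theta_t|_{\partial D}$ goes out and returns along the same route, this symplectomorphism is the identity outside a compact set.
\end{lemma}
\begin{proof}
As in \cite[Proposition 11.8]{CE}, identify the completions with one manifold on whose end $\theta_t=e^r\alpha_t$. The Moser field of $\dot\theta_t$ is invariant under translation of $r$ on the end, so its flow exists. Far out, the flow depends only on $\alpha_t$, and is inverted when that path is reversed.
\end{proof}

\subsection{Holomorphic spheres in a leaf}
Let $V$ be a four-dimensional leaf of a compact symplectic foliation with a tame almost complex structure $J$. The word {\em generic} refers to a uniformly small perturbation of $J$ on $V$ alone. We use the following facts; see \cite{Sik} for the first and \cite{McD90,MS,We2} for the others.
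\begin{enumerate}
\item[(H1)] The leaf $V$ is complete and has bounded geometry. By monotonicity, the diameter of a closed connected $J$-curve is bounded in terms of its area. Thus Gromov compactness holds in $V$ for curves of bounded area that meet a fixed compact subset of $V$ and avoid a collar of $\partial V$. This remains true after a generic perturbation.
\item[(H2)] Distinct simple curves intersect positively. A simple sphere $A$ satisfies $A\cdot A\geq c_1(A)-2$, with equality exactly when it is embedded. For a generic $J$, or a generic path of them, every simple sphere that meets the region of perturbation has $c_1\geq1$. For a generic $J$, those with $c_1=1$ are isolated.
\item[(H3)] An embedded sphere of square at least $-1$ is regular. If its square is $0$, the nearby spheres foliate a neighborhood of it, and this foliation depends smoothly on $J$.
\end{enumerate}

\begin{lemma}\label{lem:collar}{\rm(Collars preserve minimality)}
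Let $Y'=Y\cup([0,1]\times\partial Y)$ be a compact symplectic foliation with four-dimensional leaves. Suppose that the levels $\{r\}\times\partial Y$ carry a smooth family of positive contact structures $\xi_r$ on which $\om$ is positive. If $Y$ is minimal, so is $Y'$. In particular, the extension of a minimal filling is minimal.
\end{lemma}
\begin{proof}
Let $A$ be an exceptional sphere in the interior of a leaf $V$ of $Y'$. Choose a tame $J^1$ that preserves every $\xi_r$ and is generic on $V\cap\Int Y$. The levels are $J^1$-convex, so every non-constant $J^1$-sphere lies in $\Int Y$. It suffices to find an embedded $J^1$-sphere in the class $[A]$.

Let $C$ be a relatively compact open neighborhood of $A$ in $\Int V$. Take a path $J^t$ ending at $J^1$, equal to $J^1$ outside $C$ and generic in $C$, such that a perturbation of $A$ is $J^0$-holomorphic. All simple $J^t$-spheres have $c_1\geq1$, so every stable curve in the class $[A]$ is an embedded sphere. If one of these misses $C$, it is $J^1$-holomorphic. Otherwise, the set of $t$ for which $[A]$ is represented is closed by (H1) and open by (H3), so it contains $1$.
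\end{proof}

\section{Holomorphic foliations}
In this section we show that a filling has no freedom over a region in which every leaf reaches the boundary. Fix a compact three-dimensional submanifold $B\subset X$ such that
\begin{equation}\label{eq:B}
\text{$\partial B$ is transverse to $\F$ and meets every leaf of $\F|_B$.}
\end{equation}

\begin{definition}
Let $K\subset E$ be compact. A {\em modification of $E$ along $K$} is a connected symplectic foliation $(Q,\om)$ without boundary, together with an open embedding $\iota:E\setminus K\to Q$. We require that $\iota$ be proper on closed subsets of $E$ disjoint from $K$, and that $Q\setminus\iota(E\setminus K')$ be compact for every compact $K'\supset K$.
\end{definition}

\begin{theorem}\label{thm:ext}{\rm(Extension over $B$)}
Given compact sets $K\subset E_{\Int B}$ and $K_1\subset E$, and a metric on $E$, there is $\eps>0$ with the following property. Let $(Q,\om,\iota)$ be a minimal modification along $K$ such that $\eta:=\iota^*\om-\oc$ vanishes outside $K_1$ and $|\eta|<\eps$.
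\begin{enumerate}
\item\label{ext:a} There is a diffeomorphism $E\to Q$ equal to $\iota$ outside a compact subset of $E_{\Int B}$.
\item\label{ext:b} If $\eta=0$, there is a symplectomorphism $(E,\oc)\to(Q,\om)$ that equals $\iota$ outside a compact set, and also over every leaf of $\F$ that misses $B$.
\end{enumerate}
\end{theorem}

For a single compact surface with boundary, this amounts to the uniqueness of fillings of a connected sum of copies of $\bS^1\times\bS^2$. We deform $E_B$ to a model with symplectic fibers, compactify the fibers, and apply the method of Gromov and McDuff.

\subsection{A split model}
\begin{lemma}\label{lem:sub}
There are a metric on $\F|_B$ with Gauss curvature $G>0$ and a smooth function $h:B\to(-\infty,0]$ such that $\Delta h>0$, $h^{-1}(0)=\partial B$, and $dh\neq0$ along $\partial B$.
\end{lemma}
\begin{proof}
Start with any metric. For a function $s$ we have, on $\{s>0\}$,
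\begin{equation}\label{eq:barrier}
\Delta e^{-c/s}=e^{-c/s}\left((c^2s^{-4}-2cs^{-3})|\nabla s|^2+cs^{-2}\Delta s\right).
\end{equation}
Let $\varrho\leq0$ be a defining function of $\partial B$. For small $\delta$ and large $c$, the function $u_0=e^{-c/(\varrho+\delta)}-e^{-c/\delta}$, extended by a constant, is subharmonic, and strictly so on $\{\varrho>-\delta\}$. Consider all smooth subharmonic functions $u$ on $B$ that are positive multiples of $u_0$ near $\partial B$. Let $B'$ be the set of points at which one of them has $\Delta u>0$.

Suppose $\Delta u(x)>0$ at an interior point $x$, and let $x'$ be an interior point of the same leaf. Choose a foliation chart $\bD^2\times(-1,1)\subset\Int B$, with coordinates $(z,t)$, in which $x=(0,0)$ and $x'=(z',0)$ with $|z'|<1$. Put $v=\chi(t)e^{-c/(1-|z|^2)}$, where $\chi\geq0$ is a narrow bump function with $\chi(0)=1$. By \eqref{eq:barrier}, for large $c$ we have $\Delta v(x')>0$, and $\Delta v\geq0$ outside a small neighborhood of $x$ on which $\Delta u>0$. Adding a large multiple of $u$ to $v$ shows that $x'\in B'$. By \eqref{eq:B}, $B'=B$.

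A finite sum $h$ of such functions satisfies $\Delta h>0$ everywhere, and it is negative in the interior by the maximum principle. Multiplying the metric by $e^{-2Ch}$ preserves the sign of $\Delta h$, and makes the curvature positive for large $C$.
\end{proof}

Identify $E_B$ with $T\F|_B$ by this metric. The Levi-Civita connection splits a vector $\xi$ tangent to a leaf of $E_B$ at $p$ into horizontal and vertical parts $(u,v)$, and $\lambda(\xi)=\langle p,u\rangle$. Let $j$ be rotation by $\pi/2$ and let $\sigma$ be the area form. For $s\geq0$ define
\begin{gather*}
\mu(u,v)=\langle p,jv\rangle,\qquad \beta(u,v)=-dh(ju),\qquad \theta_s=\mu+\beta+s\lambda,\\
J_s(u,v)=(ju,-jv-su),\qquad \phi=\tfrac12|p|^2+h,\qquad D=\{\phi\leq0\}.
\end{gather*}
The use of a connection term such as $\mu$ to make cotangent fibers symplectic appears in Hind--Ivrii \cite{HI}. We have $J_s^2=-1$ and $\theta_s=-d\phi\circ J_s$. The form $\Om:=d\theta_0$ is
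\[\Om((u,v),(u',v'))=2\langle v,jv'\rangle+(G|p|^2+\Delta h)\,\sigma(u,u'),\]
and $d\lambda((u,v),(u',v'))=\langle v,u'\rangle-\langle v',u\rangle$. Hence
\begin{equation}\label{eq:tame}
d\theta_s(\xi,J_s\xi)=|v|^2+|v-sju|^2+(G|p|^2+\Delta h)|u|^2>0\qquad(\xi\neq0).
\end{equation}
For $c\geq1$, the Liouville field of $\mu+c\beta$ is
\begin{equation}\label{eq:field}
\left(\frac{c\,\nabla h}{G|p|^2+c\,\Delta h},\ \frac p2\right).
\end{equation}
The set $D$ is a compact manifold with boundary, and $d\phi\neq0$ along $\partial D$. After multiplying $h$ by a large constant, we may assume that $K\subset\Int D=\{\phi<0\}$.

\begin{proposition}\label{prop:split}
There is a fiberwise linear function $H$ on $E$ such that $\lambda-dH$ and $\theta_0$ are joined by a path of Liouville structures on $D$. The completion of $(D,\lambda-dH)$ is an open subset of $E$ lying over the leaves that meet $B$. The completion of $(D,\theta_0)$ contains $E_B$.
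\end{proposition}
\begin{proof}
The Liouville field $Z$ of $\theta_s$ satisfies $d\phi(Z)=\theta_s(J_sZ)=d\theta_s(Z,J_sZ)$. By \eqref{eq:tame}, each $\theta_s$ is therefore a Liouville structure on $D$. So is $\lambda+a(\mu+\beta)=a\theta_{1/a}$ for each $a>0$.

Choose a vector field $\zeta$ on $X$, tangent to $\F$, with $dh(\zeta)>0$ along $\partial B$. Put $H_1(p)=p(\zeta)$. For $a,b\geq0$, the Liouville field of
\[\lambda+a(\mu+\beta)-b\,dH_1\]
has the form $Z_a+bZ_a'$, where $Z_0$ is the radial field and $Z'_0$ is the cotangent lift of $\zeta$. On $\partial D$ we have $d\phi(Z_a)\geq0$, with strict inequality for $a>0$. For small $a$ we also have $d\phi(Z_a')>0$ on a fixed neighborhood of $\{p=0\}$ in $\partial D$. Outside that neighborhood $d\phi(Z_0)=|p|^2$ has a positive lower bound. Thus the field points outward for all small $(a,b)\neq(0,0)$. This gives the path, with $H=bH_1$ for a small $b>0$.

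The field $Z_0+bZ_0'$ is complete on $E$, and its trajectories cross $\partial D$ at most once. Its flow embeds the completion in $E$. Finally, the backward flow of \eqref{eq:field} preserves $E_B$ and carries every point of $E_B$ into $D$.
\end{proof}

\subsection{Holomorphic spheres in the filling}
\begin{proposition}\label{prop:ruling}{\rm(Fillings of the split model are fibered)}
Let $\eta$ be a closed two-form on a neighborhood of $E_B\setminus\Int D$ in $E_B$, vanishing for large $|p|$, such that $\Om+\eta$ tames $J_0$. Let $Y$ be a compact minimal symplectic foliation with no closed component, and let a neighborhood of $\partial Y$ be identified with a neighborhood of $\partial D$ in $(D,\Om+\eta)$. Put
\[(P,\om):=Y\cup(E_B\setminus D,\ \Om+\eta).\]
Then there is a diffeomorphism $\Phi:E_B\to P$, equal to the identity outside a compact subset of $E_{\Int B}$, such that the fibers of $\pi$ are symplectic for $\Phi^*\om$.
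\end{proposition}
\begin{proof}
\step{1}{Compactification.}
Away from the zero section $\mu=|p|^2\vartheta$, where $\vartheta$ is a connection form with $d\vartheta=\pi^*(G\sigma)$. Choose $r_1$ so that $D$ and the support of $\eta$ lie in $\{|p|<r_1\}$. Let $g$ satisfy $g'>0$ on $(0,\infty)$, with $g(r)=r^2$ for $r\leq r_1$ and $g(r)=c-r^{-2}$ for large $r$. Replace $\mu$ by $g(|p|)\vartheta$ on $\{|p|\geq r_1\}$. This amounts to pulling back $\om$ by a fiberwise radial map from $P$ onto $P\setminus\{|p|^2\geq c\}$. Conjugating by this map, we see that it suffices to prove the proposition for the new form.

Adding a section $S$ at infinity turns $E_B$ into a sphere bundle $\overline E$, and $P$ into a compact manifold $\overline P$. The new form and $J_0$ extend over $S$, and $J_0$ remains tame. Both $S$ and $\pi$ are $J_0$-holomorphic.

Choose an open set $Y^\circ$ with closure in $\Int Y$, whose complement in $\overline P$ is identified with a subset of $\overline E$. Choose a tame $J$ on $\overline P$ equal to $J_0$ outside $Y^\circ$. Let $O=\{h>-\delta\}$ be a collar of $\partial B$ such that $\pi^{-1}(O)$ lies in this complement. For any such $J$, a non-constant $J$-sphere has the following properties.
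\begin{enumerate}
\item[(i)] If it misses $Y^\circ$ or meets $\pi^{-1}(O)$, it covers a fiber of $\overline E$. Indeed, $h\circ\pi$ then attains a maximum on it, and $\Delta h>0$. In particular, no sphere lies in $S$.
\item[(ii)] If it misses $S$, it lies in $Y$. Indeed, $\phi$ is strictly plurisubharmonic by \eqref{eq:tame}.
\end{enumerate}

\step{2}{Every leaf that meets $S$ is ruled.}
Let $\Sigma$ be a leaf of $\F|_B$ and let $V$ be the leaf of $\overline P$ that contains $S|_\Sigma$. By \eqref{eq:B}, $V$ contains a fiber over a point of $\partial B$. Its class $F\in H_2(V)$ satisfies $F\cdot F=0$, $c_1(F)=2$ and $F\cdot S=1$.

First suppose that $J$ is generic on $V\cap Y^\circ$. By (i) and (H2), all simple spheres in $V$ have $c_1\geq1$. Since $F\cdot S=1$, a stable curve in the class $F$ is either an embedded sphere, or consists of two distinct simple spheres $A,A'$ with $c_1=1$, of which one, say $A$, misses $S$. In the second case $A$ misses $\pi^{-1}(O)$, so $A\cdot F=0$ and
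\[A\cdot A=-A\cdot A'\leq-1.\]
By (H2) and (ii), $A$ is then an exceptional sphere in $Y$, which is excluded.

So all stable curves in the class $F$ are embedded spheres, and any two are equal or disjoint. Their union is open in $V$ by (H3) and closed by (H1); near $\partial V$ we use (i). It is therefore all of $V$. Each sphere meets $S$ once and transversely. Hence $V$ is a sphere bundle over $S\cap V$, and $S\cap V=S|_\Sigma$. The surface $\Sigma$ has boundary, so every spherical class in $V$ is a multiple of $F$.

Now return to the original $J$. Since $F$ has the least positive area among spherical classes, stable curves in the class $F$ are again embedded spheres. The preceding paragraph applies, and $V$ is fibered over $\Sigma$ by $J$-spheres.

\step{3}{The rulings fit together.}
On the union of the leaves that meet $S$ we now have a map $\Pi$ to $B$. It equals $\pi$ on $S$ and over $O$. A fiber of $\Pi$ is simply connected, so the foliation is a product near it. There $J$ is a smooth one-parameter family of almost complex structures. By (H3), a neighborhood of the fiber in $\overline P$ is smoothly fibered by $J$-spheres that meet $S$ once. By Step 2 these are fibers of $\Pi$. Thus $\Pi$ is a smooth sphere bundle over $B$. Its total space is compact, is open in $\overline P$, and contains $S$. Every component of $\overline P$ meets $S$, so the total space is $\overline P$.

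\step{4}{Straightening along $S$.}
Put $w=1/|p|$. Near $S$, the points $\Pi(x)$ and $\pi(x)$ lie in one plaque, at distance $O(w)$. Choose a cut-off function $\chi(w)$ that is $0$ near $w=0$ and $1$ for $w\geq\delta'$, with $|w\chi'|\leq\delta'$. Using the leafwise exponential map, replace $\Pi$ by
\[\Pi'(x)=\exp_{\pi(x)}\left(\chi(w)\exp_{\pi(x)}^{-1}\Pi(x)\right).\]
In local coordinates $d\Pi'=(1-\chi)d\pi+\chi\,d\Pi+O(\delta')$. Along $S$, the maps $d\pi$ and $d\Pi$ are complex linear and restrict to the same isomorphism on $TS$. The same holds for their convex combinations. So for small $\delta'$, the map $\Pi'$ is a sphere bundle with symplectic fibers. It equals $\pi$ near $S$ and near $\partial B$.

The group of diffeomorphisms of a disk that are the identity near the boundary is contractible \cite{Sm}. Hence the identity map near $S\cup\partial\overline E$ extends to a bundle isomorphism $(\overline E,\pi)\to(\overline P,\Pi')$. Both foliations are pulled back from $B$, so this isomorphism is foliated. Its restriction to $E_B$ is the required map.
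\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
The set $Y=Q\setminus\iota(E\setminus D)$ is a compact manifold with boundary $\partial D$ and with no closed component.

\eqref{ext:a} Let $\alpha_t$, $t\in[0,1]$, be the contact forms on $\partial D$ induced by the path of Proposition \ref{prop:split} from $\lambda-dH$ to $\theta_0$. Let $t(r)$ increase slowly from $0$ to $1$ on a long interval $[0,R]$. The square of the form $d(e^r\alpha_{t(r)})+\eta|_{\partial D}$ on $[0,R]\times\partial D$ is
\[2e^r\,dr\wedge(\alpha_t+t'\dot\alpha_t)\wedge(e^rd\alpha_t+\eta).\]
Choose $\eps$ so small that this form is symplectic and positive on the contact structures $\ker\alpha_{t(r)}$, and that $\Om+e^{-R}\eta$ tames $J_0$. This choice does not depend on $Q$. Attach the collar to $Y$ and multiply the symplectic form by $e^{-R}$. The result is minimal by Lemma \ref{lem:collar}, and near its boundary it is identified with $(D,\Om+e^{-R}\eta)$. Attaching a collar does not change the diffeomorphism type relative to the boundary, so the claim follows from Proposition \ref{prop:ruling}.

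\eqref{ext:b} Let $\widehat Y\subset Q$ be the union of $Y$ and the image under $\iota$ of the end of the completion of $(D,\lambda-dH)$. It suffices to find a symplectomorphism from that completion to $\widehat Y$ that is the given identification outside a compact set. By Lemma \ref{lem:liou}, we may use the completion $\widehat D$ of $(D,\theta_0)$ in its place. After composing the identification with the Liouville flow and rescaling $\om$, we may assume that it is defined on a neighborhood of $\widehat D\setminus\Int D$.

Proposition \ref{prop:ruling} with $\eta=0$ now identifies $\widehat Y$ with $(\widehat D,\om')$. Here $\om'-\Om$ has compact support in $E_{\Int B}$, and $\om'$ is symplectic on the fibers of $E_B$. The function $\pi_*(\om'-\Om)$ is leafwise constant and vanishes near $\partial B$, so it vanishes by \eqref{eq:B}. By Lemma \ref{lem:thom}, $\om'=d\theta'$, where $\theta'-\theta_0$ has compact support in $E_{\Int B}$. For small $\delta>0$, this support lies in the interior of $D'=\{\tfrac\delta2|p|^2+h\leq0\}$. Consider the three linear paths
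\[\theta'\ \to\ \theta'+c\beta\ \to\ \theta_0+c\beta\ \to\ \theta_0.\]
The form $d\beta$ is the pullback of an area form, and both $\om'\wedge d\beta$ and $\Om\wedge d\beta$ are positive. So the differentials along the first and third paths are symplectic for any $c\geq0$, and those along the second are symplectic on $D'$ for large $c$. By \eqref{eq:field} all these forms are Liouville structures on $D'$, and $\widehat D$ is also the completion of $(D',\theta_0)$. On $\partial D'$ the path retraces itself. Lemma \ref{lem:liou} gives a compactly supported symplectomorphism $(\widehat D,\Om)\to(\widehat D,\om')$.
\end{proof}

\section{Model fillings}
In this section we describe a filling over a torus leaf, and then construct fillings that are twisted over such a leaf.

\subsection{The filling of a torus leaf}
The next statement is essentially the torus case of \cite[Theorem 1.2]{PV}. We also need the boundary to be connected, so we include a proof along the lines of \cite{McD91}.

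\begin{proposition}\label{prop:cpt}
Let $T$ be a torus leaf of $\F$. In any filling $W$, the leaf $L$ containing $\bS(T^*T)$ is compact and has no other boundary component.
\end{proposition}
\begin{proof}
Enlarge $W$ inside $W^\infty$ so that this boundary component is a sphere bundle for a flat metric on $T$. The corresponding disk bundle embeds in a large $\bS^2\times\bS^2$ as a neighborhood of the product of the equators, away from the spheres $A=\{\text{pole}\}\times\bS^2$ and $A'=\bS^2\times\{\text{pole}\}$. Replace the disk bundle by $L$, and call the result $V$. Choose a generic $J$ satisfying (H1) for which $A$ and $A'$ are holomorphic and a collar of $\partial V$ is foliated by $J$-convex hypersurfaces.

Every stable curve in the class $[A]$ avoids this collar and meets $A'$. So the union of these curves is compact. By (H2), finitely many of them are nodal and the others are embedded. The embedded ones sweep out an open set by (H3). The complement of the nodal curves in $V$ is connected, so the curves cover $V$. Thus $V$ is compact and $\partial V=\emptyset$.
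\end{proof}

For $k\in\pi_1(\bT^2)$, Luttinger surgery on the zero section of $T^*\bT^2$ produces a symplectic manifold $\Lutt_k$ with the same end as $T^*\bT^2$, and $\Lutt_0=T^*\bT^2$. With a suitable sign convention, the map $\pi_1(\bT^2)\times\Z=\pi_1(\bT^3)\to\pi_1(\Lutt_k)$ is onto, with kernel generated by $(k,1)$.

\begin{proposition}\label{prop:wendl}{\rm(Wendl \cite[Proposition 5.6]{We}, see also \cite[Proposition 4.2]{PV})}
Let $L$ be a compact minimal strong filling of $\bS(T^*\bT^2)$. For some $k$, there is a diffeomorphism $\Lutt_k\to L^\infty$ relative to ends, under which the two symplectic forms are joined by a path of symplectic forms that is constant outside a compact set.
\end{proposition}

For a minimal filling $W$ and a torus leaf $T$, these two propositions define the Luttinger vector $k(T)\in\pi_1(T)$. The loop $(k(T),1)$ is contractible in $L$, so it has trivial holonomy in $\partial W$. The foliation of $\partial W$ is pulled back from $X$. Therefore
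\begin{equation}\label{eq:ker}
\text{$k(T)$ lies in the kernel of the holonomy homomorphism of $T$.}
\end{equation}

\subsection{Twisted fillings}\label{subsec:twist}
We first build a four-manifold that interpolates between an untwisted and a twisted cotangent bundle of a cylinder. It is a compactly supported variant of the Gibbons--Hawking construction \cite{GH}.

Fix $n\geq1$ and $\delta>0$, and use coordinates $x=(p_1,p_2,x_3)$ on $\R^3$. Choose distinct points $a_1,\dots,a_n$ in $\{|x|<\delta\}$. Let $f>0$ be a smooth function on their complement, equal to $1/(2|x-a_l|)$ near $a_l$, and to $1$ outside a compact subset of $\{|x|<\delta\}$. The function $\Delta f$ extends by zero over the points $a_l$. Put
\[c(x)=\int_{-\infty}^{x_3}\Delta f(p_1,p_2,s)\,ds,\qquad \Theta=*df-c\,dp_1\wedge dp_2.\]
The form $\Theta$ is closed, with period $-2\pi$ on a small sphere around each $a_l$. It is therefore the curvature $d\vartheta$ of a connection $\vartheta$ on a circle bundle. The form
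\begin{equation}\label{eq:gh}
dp_1\wedge\vartheta+f\,dp_2\wedge dx_3
\end{equation}
is non-degenerate. It is closed because $dp_1\wedge\Theta=df\wedge dp_2\wedge dx_3$.

Near $a_l$, the bundle projection is the Hopf map $\C^2\setminus0\to\R^3\setminus0$. For the standard connection, of curvature $*df$, formula \eqref{eq:gh} gives the standard symplectic form of $\C^2$. Our connection differs from the standard one by the pullback of a smooth one-form on a ball in $\R^3$. The differential of the Hopf map vanishes at $0$, so \eqref{eq:gh} extends as a symplectic form when we add one point over each $a_l$. Call the resulting manifold $M_n$. It has two further properties.
\begin{enumerate}
\item[(a)] On the simply connected set $\{|p|>\delta\}\cup\{x_3<-\delta\}$ we have $\Theta=0$ and $f=1$. There $\vartheta=dq_1$ for a circle-valued coordinate $q_1$.
\item[(b)] On $\{x_3>\delta\}$ we have $f=1$, and $c$ is independent of $x_3$. There the bundle and the connection are pulled back from a circle bundle $M_n'$ over the $p$-plane. The divergence theorem gives $\int c\,dp_1dp_2=2\pi n$, so $M'_n$ has Euler number $\pm n$ relative to $q_1$.
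\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Let $T$ be the given leaf. Its holonomy group is a non-trivial torsion-free proper quotient of $\Z^2$. It is therefore infinite cyclic, and is generated by a two-sided contraction. So a neighborhood of $T$ is a product $\bS^1_{q_1}\times A$, where the annulus $A$ is foliated by the suspension of this contraction. Let $q_2:A\to\bS^1$ be the suspension coordinate, and let $\partial_{q_2}$ denote its dual vector field along the leaves.

On each side of the closed leaf $\ell\subset A$, choose a transverse circle and let $x_3$ be the flow time of $\partial_{q_2}$ from that circle. For small $\delta$, and after shrinking $A$, each side $A_\pm$ of $\ell$ becomes $\bS^1\times\{x_3>-2\delta\}$, foliated by rays. On the leaves $dx_3=dq_2$.

The manifold $E_{\bS^1\times A}$ is a trivial circle bundle over $\R^2_p\times A$, with fiber coordinate $q_1$. Over $A_\pm$, replace it by $\bS^1\times M_n|_{\{x_3>-2\delta\}}$. Over $A_0=\ell\cup\{x_3>\delta\}$, replace it by $M_n'\times A_0$. These pieces agree on their overlaps by (b), and agree with $E$ on $\{|p|>\delta\}\cup\{x_3<-\delta\}$ by (a). The ambient form
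\[dp_1\wedge\vartheta+dp_2\wedge dq_2+(f-1)\,dp_2\wedge dx_3\]
is smooth, closed and leafwise symplectic. Indeed, over $A_\pm$ it differs from \eqref{eq:gh} by the closed form $dp_2\wedge(dq_2-dx_3)$, which vanishes on leaves, and over $A_0$ the last term is absent. Outside a compact set it equals $d(p_1dq_1+p_2dq_2)$. Choose an ambient extension of $\lambda$ equal to $p_1dq_1+p_2dq_2$ near the region that was replaced. We obtain the extension of a strong filling $W_n$.

Away from the added points, which are discrete in each leaf, the horizontal lifts of $\partial_{p_1}$ and $\partial_{p_2}$ span an oriented Lagrangian plane field. It extends the field of cotangent fibers. So $c_1=0$ on every leaf, and $W_n$ is minimal. The leaf over $T$ is $M_n'\times\ell$. By (b), $k(T)$ is $\pm n$ times the class of the $q_1$-circle. This distinguishes the fillings $W_n$ relative to ends.
\end{proof}

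\begin{remark}
The difference need not be a matter of the boundary identification alone. Turbulize the Reeb foliation of $\bS^3$ along the core of one solid torus. Since $\chi(M_n)=n$, the leaves of $W_n$ have Euler characteristics $0$, $1$, $n$ and $n+1$. So no two of these fillings are diffeomorphic as foliated manifolds.
\end{remark}

\section{Fillings in the toral case}\label{sec:toral}
In this section we prove Theorems \ref{thm:main} and \ref{thm:crit}. Let $\F$ be toral. All its compact leaves are tori, and their union $\cT$ is closed by a theorem of Haefliger \cite[Theorem 6.1.1]{CC}.

\subsection{Neighborhoods of the torus leaves}
A {\em tube} is a compact region $\bT^2\times I\subset X$ with the following properties. The foliation is transverse to the intervals $\{q\}\times I$. Each level $\bT^2\times\{y\}$ either is a leaf, or is transverse to $\F$ and disjoint from $\cT$. The two boundary levels are of the second kind.

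\begin{lemma}\label{lem:tube}
Each component of $\cT$ has arbitrarily small neighborhoods that are tubes, in which it has the form $\bT^2\times[a,b]$ with $a\leq b$. Suppose such a tube is chosen for every component. Then $\cT$ is a finite disjoint union of compact saturated sets $\cT_l$, each contained in one of the chosen tubes. Each $\cT_l$ has arbitrarily small neighborhoods that are finite disjoint unions of subtubes.
\end{lemma}
\begin{proof}
Let $C=\bT^2\times[a,b]$ be a product of leaves, possibly a single leaf. It has a neighborhood with coordinates $(q,y)$ in which $\F$ is transverse to the $y$-lines. Translations of $\bT^2$ lift to a local action $\varphi$ of $\R^2$ along the leaves, which preserves the order on the $y$-lines. Near $C$, replace $y$ by the coordinate
\[\bar y=\int_{[0,1]^2}y\circ\varphi_s\,ds.\]
Its leafwise derivative in the direction $q_1$ is
\[\int_0^1\left(y\circ\varphi_{(0,t)}\circ\varphi_{(1,0)}-y\circ\varphi_{(0,t)}\right)dt,\]
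which vanishes exactly at the fixed points of $\varphi_{(1,0)}$. The direction $q_2$ is similar. A point fixed by $\Z^2$ lies on a compact leaf, and this leaf is a level of $\bar y$. Any other point has an infinite monotone sequence of translates moving towards $C$, so its leaf is not compact. Thus every level of $\bar y$ is of one of the two required kinds.

Applied to single leaves, this shows that a component of $\cT$ is a torus bundle over a point, an interval or a circle. The circle is excluded because some leaf is non-compact. Applied to a component, it gives the tubes, since there are transverse levels arbitrarily close on both sides.

Now cover $\cT$ by finitely many of the chosen tubes $U_1,\dots,U_m$. Each $\cT\cap U_l$ is open and closed in $\cT$. Hence so is $\cT_l=(\cT\cap U_l)\setminus\bigcup_{l'<l}U_{l'}$, and it is a union of levels of $U_l$. The levels within a small distance of $\cT_l$ form a finite disjoint union of tubes.
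\end{proof}

Over a tube we have $E=T^*\bT^2\times I$, with coordinates $(q,p,y)$ and $\lambda=p\,dq$. Let $\|p\|$ be the Euclidean norm, and let $\psi_0=\pm d\arg(p)/2\pi$ be the angular form with fiber integral $1$. Fix a cut-off function $\rho:[0,\infty)\to[0,1]$ that is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Define Thom forms
\[\tau_\Lambda=d\big(\rho(\|p\|/\Lambda)\,\psi_0\big).\]
They are multiples of $dp_1\wedge dp_2$. So $\oc+\kappa\tau_\Lambda$ is symplectic for every leafwise constant function $\kappa$.

\subsection{A normal form near the torus leaves}
In this subsection, $W$ is a minimal filling all of whose Luttinger vectors vanish.

\begin{lemma}\label{lem:local}
For each component $C$ of $\cT$ there are a tube $U\supset C$, a smooth leafwise constant function $\kappa$ on $U$, a number $\Lambda_0>0$, and a symplectic embedding
\[\Phi:(E_U,\oc+\kappa\tau_{\Lambda_0})\to W^\infty\]
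that equals $i$ for large $\|p\|$.
\end{lemma}
\begin{proof}
Write $C=\bT^2\times[a,b]$, and let $L_y^\infty$ be the leaf of $W^\infty$ over the level $y\in[a,b]$. By Propositions \ref{prop:cpt} and \ref{prop:wendl}, it is diffeomorphic to $T^*\bT^2$ relative to ends. Near it, choose a vector field transverse to the foliation and equal to $i_*\partial_y$ on the end. This makes a neighborhood of $L_y^\infty$ into a germ of a foliated interval bundle over $T^*\bT^2$, which $i$ identifies with $E$ over the end. The end is connected and carries the fundamental group of $T^*\bT^2$. So the two holonomy representations agree, and the identification extends by transport along the leaves.

In particular, the leaves $L_y^\infty$ form a fiber bundle over $[a,b]$. Repeat the construction with one transverse vector field along the whole bundle, using Wendl's diffeomorphism for $L_a^\infty$. This gives an embedding $\Phi:E_U\to W^\infty$, for a neighborhood $U$ of $C$, that equals $i$ for large $\|p\|$.

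For $y\in[a,b]$, let $\om^y$ be the restriction of $\Phi^*\om$ to $T^*\bT^2\times\{y\}$. Choose a smooth function $z(y)$ with values in $[a,b]$, equal to $a$ for $y\leq a$ and to $b$ for $y\geq b$, and $C^0$-close to the identity on $[a,b]$. It is leafwise constant on $U$. So $\om^{z(y)}$ pulls back to a symplectic form on $E_U$, which is close to $\Phi^*\om$ once $U$ is small. Join $\Phi^*\om$ linearly to $\om^{z}$, continue through the forms $\om^{(1-t)z+ta}$, and finish with the pullback of Wendl's path from $\om^a$ to $\oc$. We obtain a path $\om_t$ of symplectic forms from $\Phi^*\om$ to $\oc$, all equal to $\oc$ on $\{\|p\|\geq\Lambda_0\}$ for some $\Lambda_0$.

Put $\kappa_t=\pi_*(\om_t-\oc)$ and $\kappa=\kappa_0$. The forms $\om_t+(\kappa-\kappa_t)\tau_{\Lambda_0}$ are symplectic, and join $\Phi^*\om$ to $\oc+\kappa\tau_{\Lambda_0}$. By Lemma \ref{lem:thom}, their $t$-derivative has a properly supported primitive. The Moser field is tangent to the leaves, so its flow exists up to time one on $E_C$, and hence over a smaller tube. Compose $\Phi$ with the inverse of this flow.
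\end{proof}

The function $\kappa$ is so far defined only near $\cT$, and its values on different tori are not known to be compatible. To compare them, we make the perturbation of $\oc$ small by rescaling.

\begin{proposition}\label{prop:normal}
There are a finite disjoint union of tubes $N_1\supset\cT$, a smooth leafwise constant function $\kappa$ on $N_1$, and a fiber metric $\|\cdot\|$ on $E$ that is the Euclidean one near $N_1$, such that the following holds for all large $\Lambda$. The manifold $(W^\infty,\om/\Lambda)$ is a modification of $E$ along
\[K=\{\|p\|\leq2\}\cap E_{X\setminus\Int N_1},\]
with $\iota=i\circ m_\Lambda$ on $\{\|p\|>2\}$, and $\iota^*(\om/\Lambda)=\oc+(\kappa/\Lambda)\tau_1$ over $\Int N_1$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:tube} to the tubes of Lemma \ref{lem:local}. By Proposition \ref{prop:cpt}, distinct torus leaves have distinct leaves of $W^\infty$ over them. So the images of the sets $E_{\cT_l}$ are disjoint, and the same holds over small neighborhoods of the sets $\cT_l$. We obtain one embedding $\Phi:E_U\to W^\infty$, where $U\supset\cT$ is a finite disjoint union of tubes and $\Lambda_0$ is locally constant on $U$. Extend the Euclidean norm from $E_U$ to $E$.

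For $\Lambda\geq\Lambda_0$ write $\tau_\Lambda-\tau_{\Lambda_0}=d\nu$, where
\[\nu=\nu_1dp_1+\nu_2dp_2=\big(\rho(\|p\|/\Lambda)-\rho(\|p\|/\Lambda_0)\big)\psi_0.\]
Then $|\nu|\leq1/\Lambda_0$, and $\nu=0$ for $\|p\|\geq2\Lambda$. Let $t_\Lambda$ be the translation along the leaves that fixes $p$ and sends $q$ to $q-\kappa(\nu_1,\nu_2)$. It satisfies
\[t_\Lambda^*(\oc+\kappa\tau_{\Lambda_0})=\oc+\kappa\tau_\Lambda.\]
The length of the translation is bounded independently of $\Lambda$, and $\cT$ is compact and saturated. So there is a smaller union of tubes $N_1\supset\cT$ such that every $t_\Lambda$ embeds $E_{N_1}$ in $E_U$.

Define $\iota=\Phi\circ t_\Lambda\circ m_\Lambda$ over $\Int N_1$, and $\iota=i\circ m_\Lambda$ on $\{\|p\|>2\}$. For large $\Lambda$ the two formulas agree on the overlap. Moreover $\Phi(\{\|p\|\leq2\Lambda\})$ is then disjoint from $i(\{\|p\|>2\Lambda\})$, so $\iota$ is injective.
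\end{proof}

\subsection{Classification}
\begin{proof}[Proof of Theorem \ref{thm:crit}]
Admissibility of the Thom form shows that (3) implies (2). If (2) holds, cotangent circles are contractible in the leaves of $W$, which gives (1). We now assume (1) and prove (3). Take $N_1$, $\kappa$, $K$ and $\iota$ from Proposition \ref{prop:normal}.

\step{1}{The function $\kappa$ extends to $X$.}
Choose a finite disjoint union of tubes $N\subset\Int N_1$ containing $\cT$, and put $B=X\setminus\Int N$. A leaf of $\F|_B$ that missed $\partial B$ would be a leaf of $\F$ whose closure misses $\cT$. So \eqref{eq:B} holds.

The manifold $W^\infty$ is minimal by Lemma \ref{lem:collar}. The sets $B$, $K$ and $K_1=\{\|p\|\leq2\}$ do not depend on $\Lambda$, and $\eta=(\kappa/\Lambda)\tau_1$ tends to zero. For large $\Lambda$, Theorem \ref{thm:ext}\eqref{ext:a} gives a diffeomorphism $\Phi:E\to W^\infty$. The function
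\[\bar\kappa=\pi_*(\Phi^*\om-\Lambda\oc)\]
is smooth and leafwise constant on $X$, and equals $\kappa$ near $N$. Every leaf closure meets $\cT$, so $\bar\kappa$ is determined by its values on $\cT$. In particular it does not depend on $\Lambda$. We also learn that all leaves of $W^\infty$ are aspherical.

\step{2}{There is a Thom form $\tau'$ over $X$, supported in $E\setminus K$, that equals $\tau_1$ over a neighborhood of $N$.}
Extend $\psi_0$ to the normalized Levi-Civita connection form of $\|\cdot\|$, and write $d\psi_0=\pi^*e$. The form $e$ has compact support in $\Int B$. Every leaf of $\Int B$ meets the open set $O=\Int N_1\setminus N$. It follows, as in \cite{Hae}, that
\[e=e'+d\gamma,\]
with $e'$ compactly supported in $O$ and $\gamma$ compactly supported in $\Int B$. Indeed, by a partition of unity we may assume that $e$ is supported in a foliation chart $\bD^2\times I$ that contains a smaller box $\bD'\times I\subset O$. In such a chart, take $e'$ supported in the smaller box, with the same integrals over the plaques as $e$.

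Put $\psi=\psi_0-\pi^*\gamma$. Choose $b:X\to[1,3]$ equal to $1$ near $N$ and to $3$ near $X\setminus\Int N_1$. The form
\[\tau'=d\big((\rho(\|p\|/b)-1)\,\psi\big)\]
equals $-\pi^*e'$ near the zero section, so it extends smoothly. It has the required properties, and vanishes for $\|p\|\geq6$.

\step{3}{Construction of the symplectomorphism.}
The form $\tau'$ does not depend on $\Lambda$. For large $\Lambda$, the forms
\begin{equation}\label{eq:path}
\Lambda^{-1}\big(\om-(1-t)\,\iota_*(\bar\kappa\tau')\big),\qquad t\in[0,1],
\end{equation}
are symplectic on $W^\infty$. Indeed, they are $\oc+O(1/\Lambda)$ on the image of $\iota$, and equal to $\om/\Lambda$ elsewhere. Let $\om^\circ$ be the form for $t=0$. Then $\iota^*\om^\circ=\oc$ outside a compact subset of $E_{\Int B}$. Since the leaves are aspherical, $\om^\circ$ is minimal.

After enlarging $K$, Theorem \ref{thm:ext}\eqref{ext:b} gives a symplectomorphism $\Psi:(E,\oc)\to(W^\infty,\om^\circ)$ that equals $\iota$ on the end and over $\cT$. The map $\Psi_1=\Psi\circ m_{1/\Lambda}$ equals $i$ on the end, and
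\[\Psi_1^*\om=\oc+\bar\kappa\tau'',\qquad\text{where }\tau''=\Psi_1^*\iota_*\tau'.\]
Here we used that $\Psi_1^{-1}\circ\iota$ maps each leaf into itself, as it does so on the end. The fiber integral of $\tau''$ is $1$ on $\cT$, hence everywhere. By \eqref{eq:path}, $\tau''$ is admissible for $\bar\kappa$. Lemma \ref{lem:kappa} gives (3).

\step{4}{Uniqueness of $\kappa$.}
Suppose $\varphi^*\om_{\kappa'}=\om_\kappa$ for a compactly supported diffeomorphism $\varphi$, and restrict to $T^*T$ for a torus leaf $T$. The form $\varphi^*\oc-\oc=d(\varphi^*\lambda-\lambda)$ integrates to zero over a fiber. The image of a fiber is homotopic to that fiber relative to its end, because $\pi_2(T)=0$. So $\varphi^*\tau$ integrates to $1$ over it, and $\kappa=\kappa'$ on $T$. Both functions are determined by their values on $\cT$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:ker} all Luttinger vectors vanish, so Theorem \ref{thm:crit} applies. If the function $\kappa$ were not constant, a regular level set would contain a compact leaf with trivial holonomy. So $\kappa\in\R$.

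By Lemma \ref{lem:kappa} we may choose $\tau$ so that the forms $\oc+t\kappa\tau$ have closed ambient extensions. Two closed extensions of one leafwise form are joined linearly through such extensions. So if $W$ is strong, the whole deformation to $\oc$ can be made through strong symplectic forms.
\end{proof}

\end{document}
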